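\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\title{\bf Commuting quantum traces as invariant scalar products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The commutation theorems of Nagy, Avan, Doikou and Rollet for non-dynamical,
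semi-dynamical and fully dynamical quadratic algebras are derived from one short
argument. Each coefficient in a product of two quantum traces is a scalar product
of two vectors, which the exchange relation and its dual transform by a matrix and
by its inverse transpose.
\end{abstract}

\section{Introduction}

Commuting Hamiltonians were associated to three types of quadratic exchange
algebras, called non-dynamical, semi-dynamical and fully dynamical, by Nagy, Avan,
Doikou and Rollet \cite{NADR}, following \cite{Sk,Ma,FM,AD}. Their construction
takes a solution $T$ of the exchange relation and a solution $K$ of a ``dual''
relation, both defined on tensor products of auxiliary spaces, and combines them
into a trace. Its main result is that these traces commute (Theorems 5, 6, 11 and
14 of \cite{NADR}).

The proofs follow Sklyanin \cite{Sk}. A product of two traces is rewritten by
partial transpositions and insertions of inverse matrices until the exchange
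relations can be applied, and the steps are then undone. An economical version for
non-dynamical reflection algebras was given by Vlaar \cite{Vl}, and a graphical one
for face models by Behrend, Pearce and O'Brien \cite{BPO}. For the general
dynamical algebras the method becomes heavy, because the traces contain shift
operators which interfere with every transposition and every cyclic permutation.
It requires three preliminary lemmas in \cite{NADR}, followed by a separate chain
of operator identities for each algebra. Avan and Ragoucy \cite{AR}, who need the
same computation for a further algebra, describe it as long and technical and do
not reproduce it.

We shall instead compare the two products of traces coefficient by coefficient.
At a given point $\la$, the coefficient of a given shift is a finite scalar product
$x\cdot y$, with $x$ quadratic in $T$ and $y$ quadratic in $K$. Reversing the order
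of the traces replaces $x$ by $\sS x$ and $y$ by $(\sS^{-1})^ty$, for a numerical
matrix $\sS$, so the coefficient does not change. Shift operators occur only in the
first line of this argument. No matrix containing them is ever transposed or moved
around a trace, the three lemmas are not needed, and all types of algebra are
treated at once.

Two ingredients are borrowed. Reading an exchange relation as a linear relation
between ``bivectors'' is due to Freidel and Maillet \cite{FM}, who also introduced
the dual algebra, and we claim no novelty for the non-dynamical case taken alone.
Dynamical bivector forms were used in \cite{NAR,ARR} to study the consistency of
the algebras. The two-parameter presentation of the dynamical algebras is taken
from \cite{AR}. What is added here is the observation that, once each component is
evaluated at a suitable point, the dynamical dual relation is exactly the
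contragredient of the direct one, and the traces are the corresponding pairings.

The theorem is proved in Section 2 and translated into the notations of \cite{NADR}
in Section 3. Section 4 recovers the fused and dressed solutions to which it is
applied. No result of \cite{NADR} is assumed.

\section{Quantum traces for general quadratic algebras}

\subsection{The quadratic algebra}

Let $\mathfrak h$ be a commutative Lie algebra. An auxiliary space is a
finite-dimensional $\mathfrak h$-module with a fixed basis of weight vectors, the
$i$-th one having weight $w_i\in\mathfrak h^*$. Spectral parameters, if any, are
part of the label of the space, and tensor products are ungraded. All matrices are
functions of a generic point $\la\in\mathfrak h^*$. As usual $X(ch_2)$ stands for
$X(\la+cw_k)$ on the $k$-th basis vector of the space $V_2$.

We fix two numbers $\e,\eta$ and set
\[
\al_i=\e w_i,\qquad \be_i=\eta w_i .
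\]
The exchange relation on $V_1\otimes V_2$ is
\begin{equation}\label{ex}
A_{12}\,T_1(\e h_2)\,B_{12}\,T_2(\eta h_1)
=T_2(\e h_1)\,C_{12}\,T_1(\eta h_2)\,D_{12}.
\end{equation}
The entries of $T_1(\la)$ and $T_2(\la)$ are operators on a quantum space $V_q$.
The structure matrices have scalar entries and obey, for all $h\in\mathfrak h$,
\begin{equation}\label{zw}
[A,\e h_1+\e h_2]=[B,\eta h_1+\e h_2]=[C,\e h_1+\eta h_2]=[D,\eta h_1+\eta h_2]=0 .
\end{equation}
With the dynamical step normalized to $1$, the non-dynamical, semi-dynamical and
fully dynamical algebras correspond to $(\e,\eta)=(0,0)$, $(0,1)$ and $(1,1)$.
The spaces $V_1,V_2$ are arbitrary and need not be isomorphic. In particular every
fused exchange relation is an instance of \eqref{ex}.

\subsection{The ``dual'' algebra}

The indices $i,j,a$ will refer to $V_1$ and $k,l,b$ to $V_2$, and $X_{ik,jl}$ is the
entry of $X$ in row $(i,k)$ and column $(j,l)$. For a matrix with scalar entries we
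write $X^\vee=(X^{-1})^t$, so that $(XY)^\vee=X^\vee Y^\vee$. Rearrange the entries
of $B$ and $C$ as
\begin{equation}\label{hat}
\wh B_{jk,ab}(\la)=B_{ak,jb}(\la-\al_k),\qquad
\wt C_{il,ab}(\la)=C_{ib,al}(\la-\al_i).
\end{equation}
The dual structure matrices are defined by
\begin{equation}\label{dual}
A^d=A^\vee,\qquad \wh{B^d}=\wh B^{\,\vee},\qquad
\wt{C^d}=\wt C^{\,\vee},\qquad D^d=D^\vee ,
\end{equation}
the four inverses being assumed to exist. We check in Section 3 that these are the
dual matrices of \cite{NADR}. The dual exchange relation is
\begin{equation}\label{dex}
A^d_{12}\,K_1(\e h_2)\,B^d_{12}\,K_2(\eta h_1)
=K_2(\e h_1)\,C^d_{12}\,K_1(\eta h_2)\,D^d_{12},
\end{equation}
where the entries of $K_1(\la)$ and $K_2(\la)$ act on a second quantum space $V_{q'}$.

The conditions \eqref{zw} on $B$ and $C$ say that $\wh B$ commutes with
$\eta h_1-\e h_2$ and $\wt C$ with $\eta h_2-\e h_1$. Commutation with a diagonal
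matrix is preserved by $\vee$, so the dual matrices also obey \eqref{zw}.

\subsection{Commuting traces}

Let $\tau_\mu$ be the shift $(\tau_\mu f)(\la)=f(\la+\mu)$. The quantum trace of a
pair $T,K$ is the difference operator
\begin{equation}\label{H}
H=\sum_{i,j}\tau_{-\al_i}\,T_{ij}K_{ij}\,\tau_{\be_j}
 =\sum_{i,j}T_{ij}(\la-\al_i)\,K_{ij}(\la-\al_i)\,\tau_{\be_j-\al_i},
\end{equation}
acting on functions of $\la$ with values in $V_q\otimes V_{q'}$.

\begin{theorem}\label{main}
Let $A,B,C,D$ obey \eqref{zw}. Let $T_1,T_2$ obey the exchange relation \eqref{ex}
and $K_1,K_2$ the dual relation \eqref{dex}. Then the quantum traces $H_1$ of
$T_1,K_1$ and $H_2$ of $T_2,K_2$ commute:
\[
[H_1,H_2]=0 .
\]
\end{theorem}

\begin{proof}
Fix $\la$ and put $\la_{ik}=\la-\al_i-\al_k$. Give a quadruple $p=(i,j,k,l)$ the
degree $|p|=\be_j-\al_i+\be_l-\al_k$, and define two vectors $x,x'$ by
\[
x_p=(T_1)_{ij}(\la-\al_i)\,(T_2)_{kl}(\la_{ik}+\be_j),\qquad
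x'_p=(T_2)_{kl}(\la-\al_k)\,(T_1)_{ij}(\la_{ik}+\be_l).
\]
Define $y,y'$ in the same way from $K$. The entries of $T$ commute with those of
$K$, so \eqref{H} gives
\begin{equation}\label{prod}
H_1H_2=\sum_p x_p\,y_p\,\tau_{|p|},\qquad H_2H_1=\sum_p x'_p\,y'_p\,\tau_{|p|}.
\end{equation}

Introduce four numerical matrices acting on such vectors:
\begin{align*}
(\sA z)_{ijkl}&=\sum_{a,b}A_{ik,ab}(\la_{ik})\,z_{ajbl},&
(\sB z)_{ijkl}&=\sum_{a,b}B_{ak,jb}(\la_{ik})\,z_{iabl},\\
(\sD z)_{ijkl}&=\sum_{a,b}D_{ab,jl}(\la_{ik})\,z_{iakb},&
(\sC z)_{ijkl}&=\sum_{a,b}C_{ib,al}(\la_{ik})\,z_{ajkb}.
\end{align*}
By \eqref{zw}, the non-zero terms of these sums satisfy
\begin{equation}\label{cons}
\begin{aligned}
\sA:\quad \al_a+\al_b&=\al_i+\al_k,&\qquad \sB:\quad \be_a-\al_b&=\be_j-\al_k,\\
\sD:\quad \be_a+\be_b&=\be_j+\be_l,&\qquad \sC:\quad \be_b-\al_a&=\be_l-\al_i .
\end{aligned}
\end{equation}
Thus all four matrices preserve the degree.

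Evaluate the $(ik,jl)$ entry of \eqref{ex} at the point $\la_{ik}$. By \eqref{cons},
the corresponding entries of $T_1(\e h_2)BT_2(\eta h_1)$ and
$T_2(\e h_1)CT_1(\eta h_2)$ are
\begin{align*}
\sum_{a,b}(T_1)_{ia}(\la-\al_i)\,B_{ak,jb}(\la_{ik})\,(T_2)_{bl}(\la_{ik}+\be_j)
&=(\sB x)_{ijkl},\\
\sum_{a,b}(T_2)_{kb}(\la-\al_k)\,C_{ib,al}(\la_{ik})\,(T_1)_{aj}(\la_{ik}+\be_l)
&=(\sC x')_{ijkl}.
\end{align*}
Left multiplication by $A$ only mixes rows with the same $\la_{ik}$, and therefore
acts as $\sA$. Right multiplication by $D$ acts as $\sD$. Hence \eqref{ex} reads
\begin{equation}\label{vec}
\sA\sB\,x=\sD\sC\,x' .
\end{equation}

Now $\sB$, $\sC$ and $\sD$ are direct sums of the matrices $\wh B(\la-\al_i)$,
$\wt C(\la-\al_k)$ and $D(\la_{ik})^t$ respectively, and $\sA$ is a direct sum of
the diagonal blocks $\al_i+\al_k=\mu$ of the block-diagonal matrices $A(\la-\mu)$.
Passing to the dual matrices \eqref{dual} therefore replaces each of the four by
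its inverse transpose, and \eqref{dex} reads
\begin{equation}\label{dvec}
\sA^\vee\sB^\vee\,y=\sD^\vee\sC^\vee\,y' .
\end{equation}

With $\sS=(\sD\sC)^{-1}\sA\sB$ we have obtained $x'=\sS x$ and $y'=\sS^\vee y$.
Since $\sS$ preserves the degree,
$\sum_{|p|=\mu}x'_p\,y'_p=\sum_{|p|=\mu}x_p\,y_p$ for every $\mu$. The two
operators \eqref{prod} are equal.
\end{proof}

\subsubsection*{The meaning of the dual relation}

Neither unitarity nor any Yang--Baxter equation has been used. The proof also
explains the form of the dual algebra. If $T$ obeys \eqref{ex} and $K$ is
arbitrary, \eqref{prod} and \eqref{vec} give
\[
[H_1,H_2]=\sum_p x_p\,(y-\sS^t y')_p\,\tau_{|p|}.
\]
When the operators $x_p$ of each degree are linearly independent, the relation
\eqref{dex} is thus necessary as well as sufficient for commutation.

\section{The three types of algebras}

We now take $V_1=V_M$ and $V_2=V_N$, the tensor products of auxiliary spaces
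labeled by two ordered sets $M$ and $N$. The fused structure matrices obey
\eqref{zw} for the total weights $h_M,h_N$, because each of their elementary
factors does (see \eqref{fused} below). To obtain the theorems of \cite{NADR} it
remains to recognize \eqref{dual} and \eqref{H} in the notations used there.

\subsection{The non-dynamical algebra}

For $\e=\eta=0$ we have $H=\Tr(K^tT)$, $\wh B=B^{t_1}$ and $\wt C=C^{t_2}$, so that
\begin{equation}\label{nd}
A^d=(A^{-1})^{t_1t_2},\quad B^d=((B^{t_1})^{-1})^{t_2},\quad
C^d=((C^{t_2})^{-1})^{t_1},\quad D^d=(D^{-1})^{t_1t_2}.
\end{equation}
The two fusion procedures of \cite{NADR} are two choices of $A,B,C,D$, and
Theorem \ref{main} gives both Theorem 5 and Theorem 6 of that paper.

\medskip\noindent{\bf Remark.}
The transposition may be replaced by any antiautomorphism $\theta$ of the matrix
algebra. Such a map has the form $\theta(X)=GX^tG^{-1}$, and using it in \eqref{nd}
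conjugates all four dual matrices by $G_1G_2$. Theorem \ref{main} then applies to
$G^{-1}KG$ and shows that the operators $\Tr(\theta^{-1}(K)\,T)$ commute. For an
involution they are the operators $\Tr(\theta(K)\,T)$.\footnote{If $\theta^2\neq1$
the inverse cannot be dropped. Take $A=B=C=1$, $D=\diag(1,-1,-1,1)$,
$T=\diag(\sigma_x,\sigma_z)$ with Pauli matrices as entries, $G=1+E_{21}$ and
$G^{-1}K(\xi)G=E_{11}+\xi E_{21}$. Both exchange relations hold, but the operators
$\Tr(\theta(K(\xi))\,T)=\sigma_z+\xi(\sigma_z-\sigma_x)$ do not commute for
different $\xi$.}

\subsection{The semi-dynamical algebra}

The dynamical formulas of \cite{NADR} use $e^{\D}=\diag(\tau_{w_i})$ and the
operations
\[
(X^{\pm SL})_{ij}=X_{ij}(\la\pm w_i),\qquad (X^{\pm SC})_{ij}=X_{ij}(\la\mp w_j).
\]
A subscript selects the spaces concerned, and successive superscripts are applied
from left to right. Since $\tau_{w_j}(K^{SC})_{ij}=K_{ij}\tau_{w_j}$, formula
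\eqref{H} for $(\e,\eta)=(0,1)$ is
\[
H=\Tr\big(T\,e^{\D}(K^{SC})^t\big).
\]
All $\al_i$ vanish, so \eqref{nd} still holds. In \cite{NADR} the matrix $B$ is
diagonal on $V_1$ and $C$ is diagonal on $V_2$, which reduces \eqref{nd} to
$B^d=(B^{t_2})^{-1}$ and $C^d=(C^{t_1})^{-1}$. We obtain Theorem 11.

\subsection{The fully dynamical algebra}

For $\e=\eta=1$ one has in the same way
$H=\Tr\big(e^{-\D}\,T\,e^{\D}(K^{SC})^t\big)$. With $\bar X=X^{-SL_{12}}$, the dual
matrices of \cite{NADR} are
\[
(\bar A^{-1})^{-SC_{12}t_{12}},\quad
((\bar B^{-SC_2t_2})^{-1})^{SL_1t_1},\quad
((\bar C^{-SC_1t_1})^{-1})^{SL_2t_2},\quad
(\bar D^{-1})^{SL_{12}t_{12}} .
\]
In the first and the last, the block of total weight $\mu$ is shifted by $-\mu$,
inverted, shifted back and transposed. They equal $A^\vee$ and $D^\vee$. For the
second,
\[
(\bar B^{-SC_2t_2})_{ab,jk}=B_{ak,jb}(\la-w_a-w_k+w_b)=\wh B_{jk,ab}(\la-\mu),
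\]
where $\mu=w_a-w_b=w_j-w_k$ labels the diagonal blocks of $\wh B$. The inverse has
$(jk,ab)$ entry $\wh B^{\,\vee}_{jk,ab}(\la-\mu)$. After $SL_1t_1$ the $(ak,jb)$
entry is $\wh B^{\,\vee}_{jk,ab}(\la+w_k)$, which is $B^d_{ak,jb}(\la)$. Exchanging
the two spaces identifies the third matrix with $C^d$. We obtain Theorem 14, whose
hypotheses are the fused relations stated in Theorems 12 and 13 of \cite{NADR}.
The dual matrices there may be formed before or after fusion, with the same result
by Lemma \ref{duallem} below.

\section{Fusion procedure and dressing}

Theorem \ref{main} holds for all solutions of the fused relations. For completeness
we show that the fused and dressed matrices of \cite{AD,NADR,AR} are such
solutions, again for all $\e,\eta$ at once. In this section we are given auxiliary
spaces $V_s$ and, for each pair of them, structure matrices as in Section 2. We
assume that $C_{12}=B_{21}$ and that the Yang--Baxter equations hold:
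\begin{align}
A_{12}\,A_{13}(\e h_2)\,A_{23}&=A_{23}(\e h_1)\,A_{13}\,A_{12}(\e h_3),\label{YA}\\
A_{12}\,C_{13}(\e h_2)\,C_{23}&=C_{23}(\e h_1)\,C_{13}\,A_{12}(\eta h_3),\label{YC}\\
D_{12}(\e h_3)\,B_{13}\,B_{23}(\eta h_1)&=B_{23}\,B_{13}(\eta h_2)\,D_{12},\label{YB}\\
D_{12}(\eta h_3)\,D_{13}\,D_{23}(\eta h_1)&=D_{23}\,D_{13}(\eta h_2)\,D_{12}.\label{YD}
\end{align}
The conditions \eqref{zw} will be used through the following fact.
\begin{itemize}
\item[(Z)] If a matrix with scalar entries commutes with a combination $g$ of the
$h_s$ of its own spaces, then it commutes with $X(g)$ for every $X$ acting on other
spaces.
\end{itemize}

\subsection{Fusion procedure}

For disjoint ordered sets $M,N$ define $C_{M,N}=B_{N,M}$ and
\begin{equation}\label{fused}
\begin{gathered}
A_{M,N}=\prod^{\to}_{s\in M}\prod^{\gets}_{u\in N}A_{su}(\e h_{>s}+\e h_{>u}),\qquad
D_{M,N}=\prod^{\to}_{s\in M}\prod^{\gets}_{u\in N}D_{su}(\eta h_{<s}+\eta h_{<u}),\\
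B_{M,N}=\prod^{\to}_{s\in M}\prod^{\to}_{u\in N}B_{su}(\eta h_{<s}+\e h_{>u}).
\end{gathered}
\end{equation}
Here $h_{<s}$ and $h_{>s}$ are summed over the labels before and after $s$ in its
own set. (In \cite{NADR} the first two matrices are called $A_{M\bar N}$ and
$D_{M\bar N}$.) Denoting concatenation of ordered sets by juxtaposition, we have
\begin{equation}\label{rec}
\begin{aligned}
A_{LM,N}&=A_{L,N}(\e h_M)\,A_{M,N},&\qquad A_{L,MN}&=A_{L,N}\,A_{L,M}(\e h_N),\\
B_{LM,N}&=B_{L,N}\,B_{M,N}(\eta h_L),& B_{L,MN}&=B_{L,M}(\e h_N)\,B_{L,N},\\
D_{LM,N}&=D_{L,N}\,D_{M,N}(\eta h_L),& D_{L,MN}&=D_{L,N}(\eta h_M)\,D_{L,M}.
\end{aligned}
\end{equation}
The left column is immediate. The right one follows after interchanging the two
products in \eqref{fused}, which only reorders factors that commute by (Z).

\begin{lemma}\label{swap}
Let $P=UsuW$ and $P'=UusW$ differ by the exchange of two neighbours $s,u$, and put
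$\ba=A_{su}(\e h_W)$, $\bd=D_{su}(\eta h_U)$. For every $N$ disjoint from $P$,
\begin{align*}
\ba\,A_{P,N}&=A_{P',N}\,\ba(\e h_N),& \bd(\eta h_N)\,D_{P,N}&=D_{P',N}\,\bd,\\
\ba(\e h_N)\,A_{N,P}&=A_{N,P'}\,\ba,& \bd\,D_{N,P}&=D_{N,P'}\,\bd(\eta h_N),\\
\ba\,B_{N,P}&=B_{N,P'}\,\ba(\eta h_N),& \bd(\e h_N)\,B_{P,N}&=B_{P',N}\,\bd .
\end{align*}
\end{lemma}

\begin{proof}
For $P=su$ and $\#N=1$ these are the equations \eqref{YA}--\eqref{YD}. Splitting $N$
by \eqref{rec} and applying them to each factor in turn gives any $N$. For general
$P$, split the fused matrix by \eqref{rec} into three factors corresponding to $U$,
$su$ and $W$. The middle one is crossed by the case just proved and the outer ones
by (Z).
\end{proof}

Fused solutions are defined by
\begin{equation}\label{TMN}
T_{MN}=T_M(\e h_N)\,B_{M,N}\,T_N(\eta h_M).
\end{equation}
This rule is associative by \eqref{rec}, since $B_{L,N}$ commutes with
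$T_M(\eta h_L+\e h_N)$.

\begin{theorem}\label{fus}
If the matrices $T_s$ obey \eqref{ex} pairwise, then $T_M$ and $T_N$ obey
\eqref{ex} with the structure matrices \eqref{fused}. That is,
$A_{M,N}\,T_{MN}=T_{NM}\,D_{M,N}$.
\end{theorem}

\begin{proof}
We claim that $\ba\,T_P=T_{P'}\,\bd$ in the notation of Lemma \ref{swap}. For $P=su$
this is \eqref{ex}. If it holds for $P$, the last line of the lemma and (Z) give it
for $NP$ and $PN$:
\begin{align*}
\ba\,T_{NP}&=T_N(\e h_P)\,B_{N,P'}\,(\ba\,T_P)(\eta h_N)=T_{NP'}\,\bd(\eta h_N),\\
\ba(\e h_N)\,T_{PN}&=(T_{P'}\,\bd)(\e h_N)\,B_{P,N}\,T_N(\eta h_P)=T_{P'N}\,\bd .
\end{align*}
This proves the claim. Now carry the labels of $M$ across $N$ one at a time,
starting with the last. The successive factors $\ba$ multiply to $A_{M,N}$ and the
factors $\bd$ to $D_{M,N}$.
\end{proof}

The next lemma allows the same theorem to be used for $K$.

\begin{lemma}\label{duallem}
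The duals of the fused matrices exist and are the fusions of the dual matrices. The
dual matrices obey $C^d_{12}=B^d_{21}$ and \eqref{YA}--\eqref{YD}.
\end{lemma}

\begin{proof}
The operation $\vee$ preserves products and commutes with shifts by other spaces.
This settles all statements involving only $A$ or only $D$. The equality
$C^d_{12}=B^d_{21}$ is read off from \eqref{hat}. Next, inserting \eqref{rec} in
\eqref{hat} gives
\begin{align*}
(\wh B_{LM,N})_{jj'k,aa'b}
&=\sum_c(B_{L,N})_{ak,jc}(\la-\al_k)\,(B_{M,N})_{a'c,j'b}(\la-\al_k+\be_j),\\
(\wh B_{L,MN})_{jkk',abb'}
&=\sum_c(B_{L,M})_{ak,cb}(\la-\al_k)\,(B_{L,N})_{ck',jb'}(\la-\al_k-\al_{k'}).
\end{align*}
In the first sum $\be_j-\al_k=\be_a-\al_c$. Therefore
\[
\wh B_{LM,N}=\wh B_{L,N}\,\wh B_{M,N}(\eta h_L),\qquad
\wh B_{L,MN}=\wh B_{L,N}(-\e h_M)\,\wh B_{L,M}.
\]
Equations \eqref{YC} and \eqref{YB} read $A_{12}B_{3,12}=B_{3,21}A_{12}(\eta h_3)$ and
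$D_{12}(\e h_3)B_{12,3}=B_{21,3}D_{12}$. Evaluating their $(ak,jb)$ entries at
$\la-\al_k$ in the same way turns them into
\[
\bar A_{12}\,\wh B_{3,12}=\wh B_{3,21}\,\bar A_{12}(\eta h_3),\qquad
\wh B_{12,3}\,D^t_{12}=D^t_{12}(-\e h_3)\,\wh B_{21,3},
\]
where $\bar A$ equals $A(\la-\mu)$ on the block $\e h_1+\e h_2=\mu$. These
reformulations use only \eqref{zw}, so they are valid for the dual matrices too.
Applying $\vee$ to the last four displayed identities proves the lemma.
\end{proof}

Thus the matrices $K_M$, defined by \eqref{TMN} with $B^d$ in place of $B$, obey the
fused dual relation.

\subsection{Dressing}

The traces of $T_M,K_M$ factorize as $H_{MN}=H_MH_N$. Indeed, in the notation of the
proof of Theorem \ref{main}, $H_{MN}=\sum_p(\sB x)_p(\sB^\vee y)_p\,\tau_{|p|}$. To
obtain other operators one dresses $T_M$.

Suppose that the labels within $M=\langle1,\dots,m\rangle$ denote identical copies
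of one space, with the same structure matrices and spectral parameter, and likewise
within $N$. Let $\Pi$ be the permutation of two copies, $\check A=\Pi A$,
$\check D=\Pi D$, and
\[
Q_M=\prod^{\to}_{1\le s<m}\check A_{s,s+1}(\e h_{>s+1}),\qquad
S_M=\prod^{\to}_{1\le s<m}\check D_{s,s+1}(\eta h_{<s}).
\]

\begin{proposition}
If $T_M,T_N$ is any solution of the fused exchange relation, so is
$Q_MT_MS_M$, $Q_NT_NS_N$. The quantum traces of these dressed matrices with
$K_M,K_N$ therefore commute.
\end{proposition}

\begin{proof}
It suffices to treat a single factor $\check\ba=\Pi_{su}\ba$ or
$\check\bd=\Pi_{su}\bd$. Multiplying Lemma \ref{swap} on the left by $\Pi_{su}$ gives
the same six identities for $\check\ba,\check\bd$, with $P'$ replaced by $P$. By these
and (Z), the substitutions $T_M\to\check\ba\,T_M$ and $T_N\to\check\ba\,T_N$ multiply
both sides of the fused relation on the left by $\check\ba$ and $\check\ba(\e h_M)$
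respectively. The substitutions $T_M\to T_M\check\bd$ and $T_N\to T_N\check\bd$
multiply both sides on the right by $\check\bd$ and $\check\bd(\eta h_M)$. The last
assertion is Theorem \ref{main}.
\end{proof}

\section{Conclusion}

The commutation of quantum traces has been reduced, for all three algebras of
\cite{NADR}, to the identity $\sS x\cdot\sS^\vee y=x\cdot y$. The exchange relation
supplies the matrix $\sS$, the dual relation supplies $\sS^\vee$, and the zero
weight conditions ensure that different total shifts are not mixed. The
Yang--Baxter equations are needed only to construct solutions.

Since $\e$ and $\eta$ are arbitrary, the argument also covers the algebra
$(\e,\eta)=(-1,1)$ of \cite{AR}, provided its dual is defined by \eqref{dual},
including the shifts in \eqref{hat}. The restriction $\dim V=\dim\mathfrak h$ made in
\cite{NADR} plays no role.

\end{document}
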